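\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}

\title{Many odd-dimensional spheres from open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo, Santos and Wilson proved that, for every $k\ge2$, the $(2k-1)$-sphere has $2^{\Omega(N^k)}$ combinatorially distinct PL triangulations with $N$ vertices. We give a short proof, in which the spheres are open books whose pages are triangulations of a single convex polytope. It needs no shelling and no induction on the dimension, and it gives a larger constant in the exponent for every $k$.
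\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $k\ge 2$. By the Upper Bound Theorem~\cite{Stanley}, the $(2k-1)$-sphere has at most $2^{O(N^k\log N)}$ triangulations with $N$ vertices. Kalai~\cite{Kalai} made this observation and constructed $2^{\Omega(N^{k-1})}$ of them. For $k=2$ the lower bound was raised to $2^{\Omega(N^{5/4})}$ by Pfeifle and Ziegler~\cite{PZ}, and to $2^{\Omega(N^2)}$ by Nevo and Wilson~\cite{NW}. Nevo, Santos and Wilson~\cite{NSW} then reached $2^{\Omega(N^k)}$ for all $k$. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Corollary~\ref{cor:main}]\label{t:main}
For each fixed $k\ge2$ there are $2^{\Omega(N^k)}$ combinatorially distinct {\rm PL} triangulations of the $(2k-1)$-sphere with $N$ vertices.
\end{theorem}

The proof in~\cite{NSW} cuts a join of $k$ paths into diagonal bands and refills each band from a new vertex. One must show that the bands are balls, which is done by a shelling and a double induction. One must then find the missing faces along their boundaries and check that the new cells intersect properly. Yang~\cite{Yang} later proved that the resulting spheres are shellable, taking this construction as given.

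We dispense with the ambient complex and the bands, and build only the walls between them:
\begin{itemize}
\item Take a cyclic polytope $Q$ of dimension $2k-2$ with $n$ vertices.
\item Find $\Theta(n)$ subdivisions of $Q$ that overlap only in $\partial Q$ and together have $\Theta(n^k)$ cells that are not simplices.
\item Triangulate these cells at will, and glue the resulting balls along $\partial Q$, like the pages of a book opened through a full turn.
\item Fill the gap between each two consecutive pages with a cone.
\end{itemize}
Each page is a ball because it triangulates a convex polytope. The only real point is the overlap condition, and this comes from comparing leading coefficients of trigonometric polynomials (Lemma~\ref{lem:sum}).

One further observation yields the polyhedral spheres with many non-simplicial facets on which~\cite{NSW} is based, and a better constant. Put
\[
\alpha_k:=\frac1{(k+1)!}\left(\frac{k+1}{k+2}\right)^k .
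\]

\begin{theorem}[Corollary~\ref{cor:more}]\label{t:more}
Fix $k\ge2$ and let $N\to\infty$.
\begin{enumerate}
\item There is a polyhedral $(2k-1)$-sphere with $N$ vertices in which at least $(\alpha_k-o(1))N^k$ facets are free sums of a $k$-simplex and a $(k-1)$-simplex (bipyramids, if $k=2$). These facets can be triangulated independently, in two ways each.
\item There are at least $2^{(2\alpha_k-o(1))N^k}$ combinatorially distinct {\rm PL} $(2k-1)$-spheres with $N$ vertices.
\end{enumerate}
\end{theorem}

For $k=2$ the constant in (2) is $3/16$, against $4/25$ in~\cite{NSW}. For $k\ge3$ it exceeds the constant of~\cite{NSW} by a factor of more than $k^k/k!$ (Remark~\ref{rem:constants}). That paper also has separate results on polytopes and geodesic spheres, which we do not treat.

Several ingredients are borrowed. Counting spheres by triangulating many cells independently is the method of~\cite{PZ,NW,NSW}. Sorting faces by the sum of their labels, and spending one new vertex on each range of sums, comes from~\cite{NW,NSW}. The closest earlier construction is the three-dimensional one inside the cyclic $4$-polytope in~\cite[Section~4.3]{NSW}. Our pages for $k=2$ are relatives of the rotated zigzags that embed a complete graph in a book~\cite{BK}. For general $k$ they are coherent subdivisions for a projection between cyclic polytopes, a class studied in~\cite{ADRS}. Describing interior faces through sets of non-consecutive vertices is familiar from~\cite{OT}. What we add is the open book description and the short verification that it allows.

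Theorem~\ref{t:main} is proved in Sections~\ref{sec:book}, \ref{sec:pages} and~\ref{sec:count}. Section~\ref{sec:dim3} illustrates the case $k=2$, and Section~\ref{sec:more} proves Theorem~\ref{t:more}.

\section{Preliminaries}

Simplicial complexes are abstract, a finite set $A$ also denotes the simplex on it, and $*$ is the join. We use three basic facts of PL topology~\cite[Chapters 2 and 3]{RS}.
\begin{itemize}
\item[(P1)] The cone over a PL $d$-sphere is a PL $(d+1)$-ball bounded by that sphere.
\item[(P2)] If the intersection of two PL $d$-balls is the boundary of each, their union is a PL $d$-sphere.
\item[(P3)] If the intersection of two PL $d$-balls is a PL $(d-1)$-ball in the boundary of each, their union is a PL $d$-ball.
\end{itemize}

Let $Q\subset\R^d$ be a $d$-polytope whose vertex set $V$ is in \emph{general position}, meaning that any $d+1$ vertices are affinely independent. Its proper faces form a simplicial complex $\partial Q$. Subdivisions and triangulations of $Q$ use no new vertices, and we identify cells with their vertex sets. The following facts are standard~\cite{DRS,Ziegler}.
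\begin{itemize}
\item[(Q1)] Each $h:V\to\R$ defines a \emph{regular subdivision} of $Q$. Its cells are the zero sets of those functions $h-\ell$, with $\ell$ affine, that are nonnegative on $V$.
\item[(Q2)] In a subdivision of $Q$, cells of dimension less than $d$ are simplices. So any choice of triangulations of the $d$-cells gives a triangulation of $Q$, which is a PL $d$-ball with boundary $\partial Q$.
\item[(Q3)] (Radon) A cell with $d+2$ vertices splits into two sets $A,B$ whose convex hulls meet at an interior point of the cell. It has two triangulations, $A*\partial B$ and $\partial A*B$.
\item[(Q4)] (Farkas) An affine function that is nonnegative on $Q$ is a nonnegative linear combination of the affine functions $\ell\ge0$ that define the facets of $Q$.
\end{itemize}

Write $\Z_n=\Z/n\Z$ and $\zeta=e^{2\pi\ii/n}$. A set $X\subset\Z_n$ is \emph{sparse} if it contains no pair $\{x,x+1\}$, and $\sigma(X)\in\Z_n$ denotes the sum of its elements. For $n>2r$ we realize the \emph{cyclic polytope} $C(n,2r)$ as the convex hull of the points
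\[
(\zeta^t,\zeta^{2t},\dots,\zeta^{rt})\in\C^r=\R^{2r},\qquad t\in\Z_n,
\]
and identify its vertex set with $\Z_n$. The vertices are in general position. By Gale's evenness condition~\cite{Gale,Ziegler}, the facets are the sets $X\cup(X+1)$ with $X$ a sparse $r$-set, and each facet arises from exactly one $X$. The affine functions on $\R^{2r}$, restricted to the vertices, form the real vector space $W_r$ of trigonometric polynomials
\[
f(t)=\sum_{j=-r}^r a_j\zeta^{-jt},\qquad a_{-j}=\overline{a_j}.
\]
Since $n>2r$, the coefficients $a_j$ are determined by $f$.

\section{Binding pages into a sphere}\label{sec:book}

Throughout this section $m\ge3$, and the indices of pages are read modulo $m$.

\begin{lemma}\label{lem:book}
Let $T_1,\dots,T_m$ be {\rm PL} $d$-balls with the same boundary $\Gamma$, such that $T_j\cap T_l=\Gamma$ for $j\ne l$. Let $v_1,\dots,v_m$ be new vertices. Then
\[
S:=\bigcup_{j=1}^m v_j*(T_j\cup T_{j+1})
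\]
is a {\rm PL} $(d+1)$-sphere. Moreover, $T_j$ is the intersection of the links of $v_{j-1}$ and $v_j$ in $S$.
\end{lemma}

\begin{proof}
By (P2) and (P1), $K_j:=v_j*(T_j\cup T_{j+1})$ is a PL ball with boundary $T_j\cup T_{j+1}$. We claim that for $j\le m-1$ the union $U_j:=K_1\cup\dots\cup K_j$ is a PL ball with boundary $T_1\cup T_{j+1}$. This holds for $j=1$. For $2\le j\le m-1$, the intersection
\[
U_{j-1}\cap K_j=(T_1\cup\dots\cup T_j)\cap(T_j\cup T_{j+1})=T_j
\]
lies in the boundary of both balls. So $U_j$ is a ball by (P3), and its $d$-faces that lie in just one facet are those of $T_1$ and $T_{j+1}$. Finally, $U_{m-1}\cap K_m=T_m\cup T_1$ is the boundary of both balls, so $S$ is a sphere by (P2). The last assertion holds because the link of $v_j$ is $T_j\cup T_{j+1}$.
\end{proof}

\begin{definition}
Subdivisions $\Sigma_1,\dots,\Sigma_m$ of $Q$ are \emph{separated} if, for $j\neq l$, every set of vertices contained both in a cell of $\Sigma_j$ and in a cell of $\Sigma_l$ is a face of $\partial Q$.
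\end{definition}

\begin{theorem}\label{thm:general}
Let $Q$ be a $d$-polytope with $n$ vertices in general position. Let $\Sigma_1,\dots,\Sigma_m$ be separated subdivisions of $Q$ that together have $b$ cells with $d+2$ vertices. Then there are at least $2^b$ different {\rm PL} $(d+1)$-spheres on one set of $n+m$ vertices.
\end{theorem}

\begin{proof}
Triangulate each of the $b$ cells in either of its two ways, and all other cells in a fixed way. By (Q2), this turns each $\Sigma_j$ into a PL ball $T_j$ with boundary $\partial Q$. Every face of $T_j$ lies in a cell of $\Sigma_j$, so $T_j\cap T_l=\partial Q$ for $j\ne l$. Lemma~\ref{lem:book} now gives a sphere from which the $T_j$, and hence the $b$ choices, can be read off.
\end{proof}

\section{Many spheres of dimension three}\label{sec:dim3}

Let $Q$ be the regular polygon with $n=3m$ vertices. Call $x+y\in\Z_n$ the \emph{direction} of the diagonal $\{x,y\}$, so that diagonals with the same direction are parallel. Let $\Sigma_j$ be the subdivision cut out by all diagonals of direction $3j+1$. It consists of at most two triangles and at least $(n-4)/2$ trapezoids $\{x,x+1,y,y+1\}$ with $x+y=3j$.

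A diagonal of $Q$ that lies in a cell of $\Sigma_j$ has direction $3j$, $3j+1$ or $3j+2$. Every set of vertices that is not a face of $\partial Q$ contains a diagonal, so $\Sigma_1,\dots,\Sigma_m$ are separated. Theorem~\ref{thm:general} gives $2^{m(3m-4)/2}$ different $3$-spheres on $4m$ labeled vertices. Dividing by $(4m)!$ leaves $2^{\Omega(m^2)}$ combinatorial types.

\section{Many spheres of every odd dimension}

In general, sparse $k$-sets take the place of diagonals, and their sums take the place of directions. Fix $k\ge2$ and $n>2k$, and let $Q:=C(n,2k-2)$.

\subsection{The pages}\label{sec:pages}

The function
\[
q(t):=2\cos\frac{\pi}{n}-2\cos\frac{(2t-1)\pi}{n}
\]
belongs to $W_1$, with coefficient $a_1=c:=-e^{\pi\ii/n}$. It vanishes at $0$ and $1$ and is positive on the rest of $\Z_n$. So for a sparse set $X$ with $|X|\le k$,
\[
p_X(t):=\prod_{x\in X}q(t-x)
\]
is a nonnegative element of $W_{|X|}$ with zero set $X\cup(X+1)$. In particular, the $p_X$ with $|X|=k$ define the facets of $C(n,2k)$.

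For $f\in W_k$ let $L(f):=a_k/c^k$ be its normalized leading coefficient. The map $L:W_k\to\C$ is $\R$-linear and onto, its kernel is $W_{k-1}$, and
\begin{equation}\label{eq:lead}
L(p_X)=\zeta^{\sigma(X)}\qquad\text{for every sparse $k$-set $X$.}
\end{equation}

For $s\in\Z_n$, the set $L^{-1}(\zeta^s)$ is a coset of the space $W_{k-1}$ of affine functions on $Q$. By (Q1), the zero sets of the nonnegative $f\in W_k$ with $L(f)=\zeta^s$ are therefore the cells of a subdivision of $Q$. We call it $\Sigma_s$. No cell is all of $\Z_n$, since $L(0)=0$. By~\eqref{eq:lead}, each sparse $k$-set $X$ gives a cell $X\cup(X+1)$ of $\Sigma_{\sigma(X)}$ with $2k=\dim Q+2$ vertices.

\begin{lemma}\label{lem:sparse}
Every set $F\subsetneq\Z_n$ is a face of $\partial Q$ or contains a sparse $k$-set.
\end{lemma}

\begin{proof}
From each maximal run of consecutive elements of $F$ take the first, third, fifth, and so on. This gives a sparse set $Y$ with $Y\subset F\subset Y\cup(Y+1)$. If $|Y|\ge k$ we are done. Otherwise $p_Y\in W_{k-1}$ is a nonzero, nonnegative affine function on $Q$ that vanishes on $F$, so $F\in\partial Q$.
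\end{proof}

\begin{lemma}\label{lem:sum}
If a sparse $k$-set $Y$ is contained in a cell of $\Sigma_s$, then $\sigma(Y)\in\{s,s+1,\dots,s+k\}$.
\end{lemma}

\begin{proof}
Take a nonnegative $f\in W_k$ with $L(f)=\zeta^s$ that vanishes on $Y$. By (Q4), applied to $C(n,2k)$, we can write $f=\sum_X\lambda_Xp_X$, where all $\lambda_X>0$ and $X$ runs over some family of sparse $k$-sets.

Each $p_X$ in this sum vanishes on $Y$, so $Y$ is covered by the $k$ pairs $\{x,x+1\}$ with $x\in X$. Since $Y$ is sparse and has $k$ elements, it takes exactly one element from each pair. Hence $\sigma(Y)-\sigma(X)\in\{0,1,\dots,k\}$.

Now apply $L$ and use~\eqref{eq:lead}. We find that $\zeta^{s-\sigma(Y)}$ is a nonnegative combination of $1,\zeta^{-1},\dots,\zeta^{-k}$. These numbers span a sector of angle $2\pi k/n<\pi$, which contains no other $n$th root of unity.
\end{proof}

\subsection{The count}\label{sec:count}

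\begin{construction}\label{cons:main}
Let $n=(k+1)m$ with $m\ge3$. The set $\{1,\dots,n-1\}$ already contains $\binom{n-k}{k}$ sparse $k$-sets. So for some residue $\rho$ modulo $k+1$, at least $\frac1{k+1}\binom{n-k}{k}$ sparse $k$-sets $X$ satisfy $\sigma(X)\equiv\rho$. Take the $m$ subdivisions $\Sigma_s$ with $s\equiv\rho\pmod{k+1}$.
\end{construction}

\begin{theorem}\label{thm:pages}
The subdivisions of Construction~\ref{cons:main} are separated, and together they have $b\ge\frac1{k+1}\binom{n-k}{k}$ cells with $\dim Q+2$ vertices.
\end{theorem}

\begin{proof}
The $m$ intervals $\{s,\dots,s+k\}$ are pairwise disjoint. By Lemma~\ref{lem:sum}, a set that lies in cells of two of the subdivisions contains no sparse $k$-set. By Lemma~\ref{lem:sparse}, it is a face of $\partial Q$. The bound on $b$ counts the cells $X\cup(X+1)$ with $\sigma(X)\equiv\rho$.
\end{proof}

\begin{corollary}\label{cor:main}
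There are at least $2^{(\alpha_k-o(1))N^k}$ combinatorially distinct {\rm PL} $(2k-1)$-spheres with $N$ vertices.
\end{corollary}

\begin{proof}
Take $m=\lfloor N/(k+2)\rfloor$. Then $n\sim\frac{k+1}{k+2}N$, so $b\ge(\alpha_k-o(1))N^k$. Theorems~\ref{thm:general} and~\ref{thm:pages} give $2^b$ different PL $(2k-1)$-spheres on $(k+2)m$ labeled vertices. Add the remaining vertices, at most $k+1$ of them, by successive stellar subdivisions of facets. These can be undone, so the spheres stay different. Each combinatorial type occurs at most $N!=2^{O(N\log N)}$ times, and $N\log N=o(N^k)$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\subsection{Bipyramids, and twice the exponent}\label{sec:more}

Recall that a \emph{bistellar flip} replaces the star of a face $E$, when this star has the form $E*\partial B$ with $B$ a non-face, by $\partial E*B$. It preserves the PL type. The two complexes have the same boundary $\partial E*\partial B$. This is the boundary complex of the \emph{free sum} $E\oplus B$, and they are its two triangulations. A \emph{polyhedral sphere} is a regular cell decomposition of a sphere into combinatorial polytopes, any two of which meet in a common, possibly empty, face.

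Return to the setting of Theorem~\ref{thm:general}, with $d\ge2$, and let $S$ be one of the $2^b$ spheres built there. For each of the $b$ cells $C$, say $C\in\Sigma_j$, name the Radon partition $A_C,B_C$ so that $T_j$ contains $A_C*\partial B_C$. Put $E_C:=A_C\cup\{v_j\}$.

\begin{proposition}\label{prop:flips}
In this situation:
\begin{enumerate}
\item Replacing each $E_C*\partial B_C$ by a single cell $E_C\oplus B_C$ turns $S$ into a polyhedral sphere.
\item The $b$ flips from $E_C*\partial B_C$ to $\partial E_C*B_C$ can be performed independently. As $S$ varies, they produce $4^b$ different {\rm PL} spheres.
\end{enumerate}
\end{proposition}

\begin{proof}
The convex hulls of $A_C$ and $B_C$ contain an interior point of $C$. So neither set is a face of $\partial Q$, and neither lies in another cell of $\Sigma_j$. By separation,
\begin{equation}\label{eq:private}
\text{$C$ is the only cell of $\Sigma_1,\dots,\Sigma_m$ that contains $A_C$ or $B_C$.}
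\end{equation}
Hence the star of $E_C$ in $S$ is $E_C*\partial B_C$, the set $B_C$ is not a face of $S$, and no two of the $b$ stars share a facet.

For (1), a subset of $E_C\cup B_C$ is a proper face of $E_C\oplus B_C$ exactly when it contains neither $E_C$ nor $B_C$. By~\eqref{eq:private} and the preceding sentence about stars, the vertex set of no other facet contains $E_C$ or $B_C$. So the common vertices of any two facets span a simplex that is a face of both.

For (2), the flip at $C$ removes or adds only subsets of $C\cup\{v_j\}$ that contain $A_C$ or $B_C$. By~\eqref{eq:private}, it does not affect the flip at any other cell. After any set of flips, $A_C\cup\{v_{j-1}\}$ is still a face and $B_C\cup\{v_{j-1}\}$ is not, which tells us how $C$ was triangulated in $T_j$. The flip at $C$ was made if and only if $B_C$ is now a face. Thus all $4^b$ outcomes differ.
\end{proof}

\begin{corollary}\label{cor:more}
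Both statements of Theorem~\ref{t:more} hold.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:flips} to Construction~\ref{cons:main}. The sets $A_C$ and $B_C$ are not faces of $\partial Q$, so each has at least $k$ elements by Lemma~\ref{lem:sparse}, and hence exactly $k$. Thus $E_C$ is a $k$-simplex and $B_C$ is a $(k-1)$-simplex. Now choose $m$, add the remaining vertices and count as in Corollary~\ref{cor:main}. In the polyhedral sphere, the first extra vertex can go into a facet containing $A_C\cup\{v_{j-1}\}$, since such a facet is a simplex.
\end{proof}

\begin{remark}\label{rem:constants}
For $k\ge3$, the coefficient of $N^k$ in the exponent obtained in~\cite{NSW} is $\beta_k=2(k+2)^{k-1}/(k^k(k+3)^k)$. By Bernoulli's inequality,
\[
\frac{2\alpha_k}{\beta_k}
=\frac{k^k}{k!}\cdot\frac{k+2}{k+1}\left(1-\frac1{(k+2)^2}\right)^k>\frac{k^k}{k!}.
\]
For $k=2$ our polyhedral sphere has about $3N^2/32$ bipyramids, fewer than the $4N^2/25$ of~\cite{NSW}. We still obtain more triangulations, because each trapezoid offers four choices.
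\end{remark}

\begin{thebibliography}{99}

\bibitem{ADRS}
C.~A. Athanasiadis, J.~A. De~Loera, V.~Reiner, and F.~Santos.
\newblock Fiber polytopes for the projections between cyclic polytopes.
\newblock {\em European J. Combin.}, 21:19--47, 2000.

\bibitem{BK}
F.~Bernhart and P.~C. Kainen.
\newblock The book thickness of a graph.
\newblock {\em J. Combin. Theory Ser. B}, 27:320--331, 1979.

\bibitem{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
\newblock {\em Triangulations: Structures for Algorithms and Applications}.
\newblock Springer, 2010.

\bibitem{Gale}
D.~Gale.
\newblock Neighborly and cyclic polytopes.
\newblock In {\em Convexity}, Proc. Sympos. Pure Math. VII, pages 225--232. Amer. Math. Soc., 1963.

\bibitem{Kalai}
G.~Kalai.
\newblock Many triangulated spheres.
\newblock {\em Discrete Comput. Geom.}, 3:1--14, 1988.

\bibitem{NSW}
E.~Nevo, F.~Santos, and S.~Wilson.
\newblock Many triangulated odd-spheres.
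\newblock arXiv:1408.3501, 2014.

\bibitem{NW}
E.~Nevo and S.~Wilson.
\newblock How many $n$-vertex triangulations does the $3$-sphere have?
\newblock arXiv:1311.1641, 2013.

\bibitem{OT}
S.~Oppermann and H.~Thomas.
\newblock Higher-dimensional cluster combinatorics and representation theory.
\newblock {\em J. Eur. Math. Soc.}, 14:1679--1737, 2012.

\bibitem{PZ}
J.~Pfeifle and G.~M. Ziegler.
\newblock Many triangulated $3$-spheres.
\newblock {\em Math. Ann.}, 330:829--837, 2004.

\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson.
\newblock {\em Introduction to Piecewise-Linear Topology}.
\newblock Springer, 1972.

\bibitem{Stanley}
R.~P. Stanley.
\newblock The upper bound conjecture and Cohen--Macaulay rings.
\newblock {\em Studies in Appl. Math.}, 54:135--142, 1975.

\bibitem{Yang}
Y.~Yang.
\newblock The Nevo--Santos--Wilson spheres are shellable.
\newblock arXiv:2305.03186, 2023.

\bibitem{Ziegler}
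G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}

\end{document}
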